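\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp Combes-Thomas bounds for XXZ systems]{Sharp Combes-Thomas bounds and droplet states\\ for XXZ spin systems on graphs}
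\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Combes-Thomas bound for XXZ spin systems with anisotropy $\Delta>1$ on general graphs. At an energy $E$ below a threshold $\Theta$, the decay rate $\eta$ is given by $\cosh\eta=1+(\Delta-1)(\Theta-E)/\Theta$, uniformly in the graph and the particle number. The threshold can be as large as the bottom of the spectrum, and for the thresholds of Fischbacher and Stolz we also determine the best constant. Spectral projections decay at the same rate, with a numerical prefactor and without a gap assumption. As an application, every periodic quasi-one-dimensional graph has an isolated droplet band for every $\Delta>1$, and we identify the energy at which large droplets break up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Ising phase $\Delta>1$ of the ferromagnetic XXZ chain, down-spins attract each other and the low-lying excitations are droplets \cite{NS,NSS}. The quantitative form of this statement is a Combes-Thomas bound \cite{CT} on configuration space whose constants do not depend on the number $N$ of down-spins. Such bounds are basic to the proofs of droplet localization in a random field \cite{BW1,EKS} and to bounds on entanglement \cite{BW2,AFS}. Localization at higher energies has since been reached by other methods \cite{EK}.

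Fischbacher and Stolz \cite{FS} extended the Combes-Thomas bound from the chain to arbitrary graphs of bounded degree. Their theorem, recalled in \eqref{eq:FS} below, applies below a sequence of thresholds defined by the surface area of configurations. Abdul-Rahman, Fischbacher and Stolz \cite{AFS} placed it in a framework of relatively form-bounded hopping and derived decay of spectral projections without assuming a gap. For strips of width $M$, their result is made explicit by Fischbacher and Fisher \cite[Proposition 4.1]{FF}. If $\delta$ measures the distance to the threshold, the rate given there is $\frac12\log(1+\delta\Delta/(4M+2))$ and the prefactor is of order $(M/\delta)^{3/2}$. To our knowledge these are the best available bounds of this type.

They leave two questions open. (i) What is the optimal bound? The rates in \cite{EKS,FS,AFS} vanish linearly at the threshold, while experience with one-body operators \cite{BCH} suggests a square root. (ii) In which range of energies and anisotropies do droplets form? On a strip of width $M$, the droplet interval of \cite{FS,FF} contains no spectrum for large $N$ if $\Delta\le M+\frac12$. We answer the first question for all graphs, and the second for large droplets on all periodic quasi-one-dimensional graphs.

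Section~\ref{sec:model} introduces the model. Our main result is Theorem~\ref{thm:CT} in Section~\ref{sec:CT}. If the Hamiltonian is bounded below by $\Theta>E\ge0$, then the block of its resolvent between two sets at distance $n\ge1$ has norm at most
\[
\frac{1}{(\Theta-E)(1+\cosh n\eta)},\qquad\text{where}\quad \cosh\eta=1+(\Delta-1)\frac{\Theta-E}{\Theta}.
\]
This is attained up to a factor $8$ by the XXZ chain itself. For the operators of \cite{FS} we go further in Appendix~\ref{app} and compute the best constant exactly. The proof of Theorem~\ref{thm:CT} uses Chebyshev polynomials, an idea due to Demko, Moss and Smith \cite{DMS} for band matrices and to Carne \cite{Carne} for Markov chains. Applied to the Hamiltonian directly, it would give a rate that deteriorates as $N$ grows. We apply it after dividing by the diagonal, and the form bound used in \cite{EKS,AFS} then removes the dependence on $N$.

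In Section~\ref{sec:proj} we show that eigenstates and spectral projections obey the bound $180\,e^{-n\eta}$ with the same $\eta$. This is optimal apart from the numerical constant. As in \cite{BW2,AFS} we use a contour integral, but arranged so that nothing is lost in the exponent and the prefactor stays bounded at the threshold.

Since $\Theta$ no longer has to come from a bound on surface area, we can use the true break-up energies of the model. Section~\ref{sec:periodic} computes them for periodic graphs such as strips and tubes. Let $\tau$ be the energy of a kink and $\gamma$ the ground state gap. For large $N$, states with energy below $2\tau+m\gamma$ are exponentially close to configurations with at most $m$ clusters, and this threshold cannot be raised. We deduce that an exponentially narrow droplet band at $2\tau$ is separated from the higher spectrum for every $\Delta>1$. Such a result is due to Nachtergaele and Starr \cite{NS} for the chain, and a gap was obtained in \cite{FS} for strips at large $\Delta$. In this last section we claim optimality of the thresholds only, not of the decay rate.

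\section{The XXZ Hamiltonian on general graphs}\label{sec:model}

\subsection{The $N$-particle operators}

Let $\cG=(\cV,\mathcal E)$ be a countable connected graph with degrees bounded by $d_{\max}$, and let $\Delta>1$. The XXZ Hamiltonian
\[
\sum_{\{x,y\}\in\mathcal E}\Big(\tfrac14-S^3_xS^3_y-\tfrac1\Delta\big(S^1_xS^1_y+S^2_xS^2_y\big)\Big)
\]
is a sum of non-negative terms and conserves the number of down-spins. We recall its description from \cite[Section 2]{FS}. For $1\le N<|\cV|$ let $\cV_N$ be the set of $N$-element subsets of $\cV$. Let $\partial X$ be the set of edges with exactly one endpoint in $X$, and call $X$ and $Y$ adjacent if $X\triangle Y\in\partial X$. The resulting graph has degree function $D(X)=|\partial X|$ and distance
\begin{equation}\label{eq:dist}
d_N(X,Y)=\min_{\pi:X\to Y\text{ bijective}}\ \sum_{x\in X}d(x,\pi(x)).
\end{equation}
With $A$ its adjacency operator, the $N$-particle Hamiltonian on $\ell^2(\cV_N)$ is
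\begin{equation}\label{eq:HN}
H_N=\tfrac12D-\tfrac1{2\Delta}A .
\end{equation}
We have $\pm A\le D$, and thus $H_N\ge\frac12(1-\frac1\Delta)D$. We allow the addition of any bounded function $V:\cV_N\to[0,\infty)$, which covers non-negative exterior fields.

Let $D_{N,\min}$ be the minimum of $D$ on $\cV_N$. For an integer $k\ge0$ set
\[
K=D_{N,\min}+k,\qquad \cV_{N,k}=\{X:D(X)<K\},\qquad E_{N,k}=\tfrac12\big(1-\tfrac1\Delta\big)K,
\]
and let $P_{N,k}$ be the projection onto $\ell^2(\cV_{N,k})$. If $\lambda\ge\frac k2(1-\frac1\Delta)$, then
\begin{equation}\label{eq:reg}
H_N+\lambda P_{N,k}\ge\tfrac12\big(1-\tfrac1\Delta\big)D+\lambda P_{N,k}\ge E_{N,k}.
\end{equation}
For $0<\delta\le K/2$ and $E\le(1-\frac1\Delta)(\frac K2-\delta)$, Theorem 5.2 of \cite{FS} states that
\begin{equation}\label{eq:FS}
\|\chi_\cA(H_N+\lambda P_{N,k}-E)^{-1}\chi_\cB\|\le\frac{4D_{N,\min}}{\delta(1-1/\Delta)}\Big(1+\frac{\delta(\Delta-1)D_{N,\min}}{K^2\sqrt{d_{\max}}}\Big)^{-d_N(\cA,\cB)}.
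\end{equation}

\subsection{A class of Schr\"odinger-type operators}

We work in the following setting, which is essentially the next-neighbor case of \cite[Section 3.1]{AFS}.

\begin{definition}
Consider a countable graph with distance $d$, which may take the value $\infty$. An operator $H=h-T$ on its $\ell^2$-space is \emph{admissible} if $h$ is multiplication by a bounded real function, $T$ is a bounded symmetric matrix with non-negative entries which vanish unless $d(X,Y)=1$, and $\Delta T\le h$ in the sense of quadratic forms.
\end{definition}

The operators $H_N+V$ are admissible. So is the \emph{compression} $\chi_\cF H\chi_\cF$ of an admissible operator, viewed as an operator on $\ell^2(\cF)$, for any set $\cF$ of vertices. Admissibility gives
\begin{equation}\label{eq:form}
|\langle f,Tf\rangle|\le\langle|f|,T|f|\rangle\le\tfrac1\Delta\langle f,hf\rangle\le\tfrac1{\Delta-1}\langle f,Hf\rangle .
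\end{equation}
For bounded real $F$, expanding both sides gives the IMS formula
\begin{equation}\label{eq:IMS}
\langle Ff,HFf\rangle=\re\langle F^2f,Hf\rangle+\tfrac12\sum_{X,Y}T(X,Y)\big(F(X)-F(Y)\big)^2\re\big(\overline{f(X)}f(Y)\big).
\end{equation}

Given $\Theta>0$ and $0\le E\le\Theta$, we define $c\ge1$ and $\eta=\eta(E)\ge0$ by
\begin{equation}\label{eq:eta}
c=\cosh\eta=1+(\Delta-1)\frac{\Theta-E}{\Theta}.
\end{equation}
If $H\ge\Theta$, then \eqref{eq:form} yields the inequality behind all of our bounds,
\begin{equation}\label{eq:key}
H-E\ge\Big(1-\frac E\Theta\Big)H\ge\frac{c-1}{\Delta}\,h\ge(c-1)T .
\end{equation}

\section{Combes-Thomas bounds}\label{sec:CT}

\subsection{Local approximation of the resolvent}

\begin{lemma}\label{lem:poly}
Let $H$ be admissible, $0\le E<\Theta\le\inf\sigma(H)$ and $R=(H-E)^{-1}$.

{\rm(a)} The entries of $R$ are non-negative and do not increase if $H$ is replaced by a compression. If $\re z\le E$, then $|(H-z)^{-1}(X,Y)|\le R(X,Y)$.

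{\rm(b)} There are a self-adjoint operator $S$ with $\|S\|\le1$ and an invertible operator $B$ with $R=BB^*$ which have the following property. If $p$ is a polynomial of degree at most $n$ with $p(c)=1$, then the entries of $R-Bp(S)B^*$ vanish for $d(X,Y)\ge n$.
\end{lemma}

\begin{proof}
Let $W=h-E$. This is the diagonal of $H-E$, so $W\ge\Theta-E>0$. Set $S=cW^{-1/2}TW^{-1/2}$. By \eqref{eq:key} we have $cT\le W$, that is, $S\le1$. As $S$ has non-negative entries, $|\langle f,Sf\rangle|\le\langle|f|,S|f|\rangle$, and hence $\|S\|\le1$. Moreover,
\[
R=W^{-1/2}(1-S/c)^{-1}W^{-1/2}=\sum_{j\ge0}W^{-1}(TW^{-1})^j .
\]
The series is a sum over paths with non-negative weights. A compression only removes paths. Replacing $E$ by $z$ does not increase the modulus of any weight, because $|h-z|\ge W$. This proves (a).

For (b) let $B=W^{-1/2}(1-S/c)^{-1/2}$. Then $R-Bp(S)B^*=W^{-1/2}q(S)W^{-1/2}$, where $q(t)=(1-p(t))/(1-t/c)$ is a polynomial of degree less than $n$. Since $S$ only connects neighbors, the claim follows.
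\end{proof}

Below, $t_n$ is the $n$-th Chebyshev polynomial. It satisfies $|t_n|\le1$ on $[-1,1]$ and $t_n(c)=\cosh n\eta$.

\subsection{The Combes-Thomas bound}

\begin{theorem}\label{thm:CT}
Let $H$ be admissible, $0\le E<\Theta\le\inf\sigma(H)$, and let $\eta$ be given by \eqref{eq:eta}. If $\re z\le E$ and $d(\cA,\cB)\ge n$ for an integer $n\ge1$, then
\begin{equation}\label{eq:CT}
\|\chi_\cA(H-z)^{-1}\chi_\cB\|\le\frac1{(\Theta-E)(1+\cosh n\eta)}\le\frac{2e^{-n\eta}}{\Theta-E}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:poly}(a) we may take $z=E$. Apply Lemma~\ref{lem:poly}(b) with $p=(1+t_n)/(1+t_n(c))$, and let $b$ denote the middle term of \eqref{eq:CT}. On $[-1,1]$ we have $0\le p\le2/(1+\cosh n\eta)$. Together with $BB^*\le(\Theta-E)^{-1}$, this gives $0\le Bp(S)B^*\le2b$. As $\cA$ and $\cB$ are disjoint,
\[
\chi_\cA R\chi_\cB=\chi_\cA\big(Bp(S)B^*-b\big)\chi_\cB ,
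\]
and the operator in parentheses has norm at most $b$.
\end{proof}

By \eqref{eq:reg}, the choice $\Theta=E_{N,k}$ gives the following.

\begin{corollary}\label{cor:FS}
Let $\lambda\ge\frac k2(1-\frac1\Delta)$, $0<\delta\le K/2$ and $\re z\le(1-\frac1\Delta)(\frac K2-\delta)$. Then, for all $\cA,\cB\subset\cV_N$,
\[
\|\chi_\cA(H_N+V+\lambda P_{N,k}-z)^{-1}\chi_\cB\|\le\frac{2\,e^{-\eta\,d_N(\cA,\cB)}}{\delta(1-1/\Delta)},\qquad\cosh\eta=1+\frac{2\delta(\Delta-1)}{K}.
\]
\end{corollary}

Since $e^\eta>\cosh\eta$, this implies \eqref{eq:FS}. The dependence on $d_{\max}$ has disappeared, and as $\delta\to0$ the rate is $2\sqrt{\delta(\Delta-1)/K}\,(1+o(1))$ rather than a multiple of $\delta$. Theorem~\ref{thm:CT} also covers all energies between $E_{N,k}$ and the actual bottom of the spectrum.

\subsection{Optimality}

The next result shows that \eqref{eq:CT} is sharp up to a factor $8$ at every cluster threshold of the chain, for all anisotropies, energies and distances.

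\begin{proposition}\label{prop:chain}
Let $\cG=\Z$ and $k=2N-2$, so that $\Theta:=E_{N,k}=N(1-\frac1\Delta)$. Let $\lambda$ be as in \eqref{eq:reg} and $0\le E<\Theta$. For every $n\ge1$ there are sets with $d_N(\cA,\cB)\ge n$ and
\[
\|\chi_\cA(H_N+\lambda P_{N,k}-E)^{-1}\chi_\cB\|\ge\frac{e^{-n\eta}}{(\Theta-E)(1+e^{-\eta})^2}.
\]
\end{proposition}

\begin{proof}
Identify configurations with increasing $N$-tuples $x$, and let $s(x)=\sum_jx_j$. The sets $\cA=\{s\ge n\}$ and $\cB=\{s\le0\}$ have distance at least $n$. Where all gaps $x_{j+1}-x_j$ are at least $2$, our operator has the same entries as $H^0=N-\frac1{2\Delta}A_{\Z^N}$. Every finite box in $\Z^N$ can be moved into this region by a translation which preserves $s$. By Lemma~\ref{lem:poly}(a) and exhaustion, the norm in question is therefore at least $\|\chi_{\{s\ge n\}}(H^0-E)^{-1}\chi_{\{s\le0\}}\|$.

Take the Fourier transform along the lattice $\{s=0\}$. The fibers act on $\ell^2(\Z)$ and are norm-continuous in the momentum. At momentum zero, $H^0-E$ becomes $\frac N\Delta(c-\frac12A_\Z)$, whose inverse has the kernel $\frac{\Delta}{N\sinh\eta}e^{-\eta|s-s'|}$. Its block between the two half-lines has rank one and norm
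\[
\frac{\Delta}{N\sinh\eta}\cdot\frac{e^{-n\eta}}{1-e^{-2\eta}} .
\]
This is the stated bound, since $\Delta/N=(c-1)/(\Theta-E)$.
\end{proof}

\section{Decay bounds on eigenstates and spectral projections}\label{sec:proj}

In this section $H$ is admissible, $\Theta>0$, and $\cS$ is a set of vertices such that
\begin{equation}\label{eq:ext}
\text{the compression $\bar H$ of $H$ to $\cS^c$ satisfies }\bar H\ge\Theta .
\end{equation}
The basic example is $H=H_N+V$ with $\cS=\cV_{N,k}$ and $\Theta=E_{N,k}$. We use the norm
\[
\|\phi\|_*=\max\big\{\|\phi\|,\ \Theta^{-1/2}\|H^{1/2}\phi\|\big\}.
\]

\subsection{Eigenstates}

An eigenstate $\phi$ with eigenvalue $E<\Theta$ has $\|\phi\|_*=\|\phi\|$ and is covered by the following lemma. We include complex energies for later use.

\begin{lemma}\label{lem:sol}
Let $0\le E<\Theta$ and $\re z\le E$. Suppose that $\phi\in\ell^2$ satisfies $(H-z)\phi=0$ on $\cS^c$. If $d(\cA,\cS)\ge n$ for an integer $n\ge0$, then
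\[
\|\chi_\cA\phi\|\le11\,e^{-n\eta}\|\phi\|_* .
\]
\end{lemma}

\begin{proof}
We may assume $n\eta>1$, so that $m:=\lceil1/\eta\rceil\le n$. Let $u=|\phi|$. On $\cS^c$ we have $(h-E)u\le|h-z|u\le Tu$, that is,
\begin{equation}\label{eq:sub}
(H-E)u\le0\quad\text{on }\cS^c .
\end{equation}
Let $\rho=d(\cdot,\cS)$ and $F=\min\{\rho/m,1\}$. On $\ell^2(\cS^c)$ we use the inner product $\fh(f,g)=\langle f,(\bar H-E)g\rangle$ and write $\fh(f)=\fh(f,f)$. We first show that
\begin{equation}\label{eq:cacc}
\fh(Fu)\le\beta^2(\Theta-E)\|\phi\|_*^2,\qquad\beta:=\begin{cases}1/(m\eta),&\eta<1,\\ 1/(c-1),&\eta\ge1.\end{cases}
\end{equation}
By \eqref{eq:form} and \eqref{eq:eta},
\begin{equation}\label{eq:hu}
\langle u,Tu\rangle\le\frac1\Delta\langle u,hu\rangle\le\frac{\Theta}{\Delta-1}\|\phi\|_*^2=\frac{\Theta-E}{c-1}\|\phi\|_*^2 .
\end{equation}
From \eqref{eq:IMS} and \eqref{eq:sub} we get $\fh(Fu)\le\langle u,Tu\rangle/(2m^2)$. As $2(c-1)\ge\eta^2$, this gives \eqref{eq:cacc} for $\eta<1$. If $\eta\ge1$, then $F=\chi_{\cS^c}$. In this case \eqref{eq:sub}, the bound $\pm\Delta T\le h$, and \eqref{eq:key} for $\bar H$ give
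\[
\fh(Fu)\le\langle Fu,Tu\rangle\le\frac1\Delta\|h^{1/2}Fu\|\,\|h^{1/2}u\|\le\Big(\frac{\fh(Fu)}{c-1}\Big)^{1/2}\Big(\frac{\langle u,hu\rangle}{\Delta}\Big)^{1/2},
\]
and \eqref{eq:cacc} follows from \eqref{eq:hu}.

Now let $f=\chi_\cA u$ and $w=(\bar H-E)^{-1}f$. Let $w_1$ be the $\fh$-orthogonal projection of $w$ onto $\ell^2(\{\rho>m\})$. It is obtained by applying the resolvent of the compression to $\{\rho>m\}$ to the restriction of $f$, so $w_1\ge0$. Since $F=1$ on $\{\rho\ge m\}$, \eqref{eq:sub} shows that
\begin{equation}\label{eq:sign}
\fh(w_1,Fu)=\langle w_1,(H-E)u\rangle\le0 .
\end{equation}
Apply Lemma~\ref{lem:poly}(b) to $\bar H$ with $p=t_{n-m}/t_{n-m}(c)$. The vector $w-Bp(S)B^*f$ is supported at distance less than $n-m$ from $\cA$, and hence in $\{\rho>m\}$. Using the minimizing property of $w_1$ and $B^*(\bar H-E)B=1$, we find
\begin{equation}\label{eq:tail}
\fh(w-w_1)\le\fh\big(Bp(S)B^*f\big)=\|p(S)B^*f\|^2\le\frac{\|f\|^2}{(\Theta-E)\cosh^2((n-m)\eta)} .
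\end{equation}
Finally, $\|f\|^2=\langle f,Fu\rangle=\fh(w,Fu)\le\fh(w-w_1,Fu)$ by \eqref{eq:sign}. The Cauchy-Schwarz inequality with \eqref{eq:cacc} and \eqref{eq:tail} gives
\[
\|f\|\le2\beta e^{m\eta}\,e^{-n\eta}\|\phi\|_* .
\]
If $\eta<1$, then $1\le m\eta<2$ and $2\beta e^{m\eta}\le e^2$. If $\eta\ge1$, then $2\beta e^{m\eta}=4(1-e^{-\eta})^{-2}<11$.
\end{proof}

\subsection{Spectral projections}

\begin{theorem}\label{thm:proj}
Assume \eqref{eq:ext}, let $0\le E\le\Theta$, and let $\eta$ be given by \eqref{eq:eta}. If $d(\cA,\cS)\ge n$ for an integer $n\ge0$, then
\[
\|\chi_\cA\,\chi_{(-\infty,E]}(H)\|\le180\,e^{-n\eta}.
\]
\end{theorem}

\begin{proof}
We may assume $n\eta\ge2$. Set $\kappa=(\Delta-1)/\Theta$, so that $\cosh\eta(x)=\Delta-\kappa x$ for $0\le x\le\Theta$. Let $\eta'=\eta-1/n$, so that $n\eta'\ge1$. Define $E'\in(E,\Theta)$ by $\eta(E')=\eta'$, and let $\delta=\sinh(\eta')/(n\kappa)$. By convexity of $\cosh$ and the inequality $n\tanh t\ge\tanh nt$,
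\begin{equation}\label{eq:delta}
E'-E\ge\delta,\qquad\Theta-E'=n\delta\tanh(\eta'/2)\ge\delta/3 .
\end{equation}

Let $\Gamma$ be the positively oriented square $|\re z|+|\operatorname{Im}z|=E'$. It encloses $[0,E]$, and $\sigma(\bar H)$ lies outside of it. For a unit vector $\psi$ in the range of $\chi_{(-\infty,E]}(H)$ and $z\in\Gamma$, set
\[
\phi_z=(z-H)^{-1}\psi-(z-\bar H)^{-1}\chi_{\cS^c}\psi .
\]
The first resolvent is taken within this spectral subspace, and the second term is extended by zero to $\cS$. Then
\[
\psi=\frac1{2\pi i}\oint_\Gamma\phi_z\,dz,\qquad(H-z)\phi_z=0\ \text{ on }\cS^c .
\]
With $x=\max\{\re z,0\}$, the spectral theorem gives
\begin{equation}\label{eq:phiz}
\|\phi_z\|_*\le\frac1{\dist(z,[0,E])}+\sup_{t\ge\Theta}\frac{\sqrt{t/\Theta}}{t-x}=\frac1{\dist(z,[0,E])}+\frac1{\Theta-x}.
\end{equation}

The left half of $\Gamma$ has length $2\sqrt2E'$, and there $\|\phi_z\|_*\le3/E'$. By Lemma~\ref{lem:sol}, it contributes at most $66\sqrt2\,e^{-n\eta}$ to $\oint\|\chi_\cA\phi_z\|\,|dz|$.

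On the right half, write $z=x\pm is\delta$ with $x=E'-s\delta$ and $0\le s\le E'/\delta$. By \eqref{eq:delta} we have $\dist(z,[0,E])\ge\max\{s,1-s\}\delta$ and $\Theta-x\ge(s+\frac13)\delta$. Both are at least $(1+s)\delta/3$, so $\|\phi_z\|_*\le6/((1+s)\delta)$.

We apply Lemma~\ref{lem:sol} at the energy $x$, and so need a lower bound on $\eta(x)$. The function $g(\sigma)=\cosh(\eta'+\sigma/n)$ satisfies $g'(0)=\kappa\delta$ and $g''\le g'/\tanh1\le2g'$ for $\sigma\ge0$. At $\sigma=n(\eta(x)-\eta')$ this gives
\[
s\kappa\delta=g(\sigma)-g(0)\le\tfrac12\kappa\delta\,(e^{2\sigma}-1).
\]
Hence $e^{-n\eta(x)}=e^{1-\sigma}e^{-n\eta}\le e\,(1+s)^{-1/2}e^{-n\eta}$. The right half thus contributes at most
\[
2\sqrt2\cdot66\,e\cdot e^{-n\eta}\int_0^\infty\frac{ds}{(1+s)^{3/2}}=264\sqrt2\,e\cdot e^{-n\eta}.
\]
The sum of the two constants, divided by $2\pi$, is less than $180$.
\end{proof}

\begin{remark}
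Only the number $180$ can be improved. Let $\cG$ be the half-line $\{0,1,2,\dots\}$, and take $N=1$, $\cS=\cV_{1,1}=\{0\}$ and $\Theta=E_{1,1}=1-\frac1\Delta$. For $0<\eta\le\log\Delta$, put a field of strength $\frac12(1-e^\eta/\Delta)$ at the origin. Then $\psi(x)=e^{-\eta x}$ is an eigenstate whose eigenvalue $E=1-\cosh(\eta)/\Delta$ satisfies \eqref{eq:eta}, and $\|\chi_{\{x\ge n\}}\psi\|=e^{-n\eta}\|\psi\|$.
\end{remark}

\section{Droplets on periodic graphs}\label{sec:periodic}

\subsection{Kinks and break-up thresholds}

From now on $\cG$ is a connected graph of bounded degree with vertex set $\Z$, whose edge set is invariant under $x\mapsto x+M$. Strips and tubes, with or without periodic decorations, take this form when their vertices are numbered cell by cell. Fix an integer $r$ such that $|x-y|\le r$ for every edge $\{x,y\}$ and $d(x,x+1)\le r$ for every $x$. Let $\cC_{N,m}\subset\cV_N$ consist of the unions of at most $m$ intervals of $\Z$. On a strip, $\cC_{N,1}$ consists of blocks of full columns, with possibly incomplete first and last columns.

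A \emph{wall} of $X\subset\Z$ is a point $w\in\Z+\frac12$ such that exactly one of $w\pm\frac12$ belongs to $X$. Let $\Omega$ be the set of all $X$ with finitely many walls. We define adjacency on $\Omega$ as before, and write $B(Z,R)$ for the closed ball of radius $R$ around $Z$. Formula \eqref{eq:HN} defines an operator $H$ on the finitely supported functions on $\Omega$, for which \eqref{eq:form} and \eqref{eq:IMS} remain valid. It is invariant under translation by $M$ and under the spin flip $X\mapsto X^c$. For $\cF\subset\Omega$ let
\[
e(\cF)=\inf\big\{\langle f,Hf\rangle:\ \|f\|=1,\ f\text{ finitely supported in }\cF\big\}.
\]

Let $\cK$ be the set of \emph{kinks}, that is, of sets which differ from $(-\infty,0]$ at finitely many sites. Hopping preserves the charge $|X\cap(0,\infty)|-|X^c\cap(-\infty,0]|$. We write $\cK_a$ for the kinks of charge $a$ and note that translation maps $\cK_a$ onto $\cK_{a+M}$. The \emph{kink energy} and the \emph{ground state gap} are
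\[
\tau=e(\cK),\qquad\gamma=\inf_{N\ge1}e(\cV_N).
\]
Both are at least $\frac12(1-\frac1\Delta)$.

\begin{theorem}\label{thm:drop}
Let $\Delta>1$ and $m\ge1$.

{\rm(a)} $\liminf_{N\to\infty}\inf\sigma(H_N)=\lim_{\ell\to\infty}\inf\sigma(H_{\ell M})=2\tau$. In particular, $\gamma\le2\tau$.

{\rm(b)} Let $0<\Theta<2\tau+m\gamma$. There are integers $L$ and $N_0$ such that, for $N\ge N_0$, the compression of $H_N$ to $\{X:d_N(X,\cC_{N,m})>L\}$ is bounded below by $\Theta$. Thus Theorem~\ref{thm:CT} applies to this compression, and for $0\le E\le\Theta$, $\cA\subset\cV_N$ and bounded $V\ge0$,
\begin{equation}\label{eq:drop}
\|\chi_\cA\,\chi_{(-\infty,E]}(H_N+V)\|\le180\,e^{-\eta\,(d_N(\cA,\cC_{N,m})-L)} .
\end{equation}

{\rm(c)} If $E>2\tau+m\gamma$, then for infinitely many $N$ the norm $\|\chi_\cA\chi_{(-\infty,E]}(H_N)\|$ does not tend to zero as $d_N(\cA,\cC_{N,m})\to\infty$.
\end{theorem}

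The proof is a version of the geometric approach to the HVZ theorem (see \cite{CFKS}), made uniform in $N$.

\subsection{Local energy bounds}

We begin with two facts about walls. First,
\begin{equation}\label{eq:walls}
\text{$X$ has at most $3r^2D(X)$ walls.}
\end{equation}
Indeed, for a wall $w$, a path of length at most $r$ from $w-\frac12$ to $w+\frac12$ contains an edge of $\partial X$. Its endpoints lie within $r^2$ of $w-\frac12$, so each edge arises from at most $2r^2+1$ walls.

Second, every edge of $\partial X$ has a wall between its endpoints. A hop along this edge only changes sites and walls within distance $r$ of that wall. By induction, along a path of length at most $R$ starting at $Z$, all walls stay within $rR$ of the walls of $Z$, and both sites of each hop lie within $rR$ of a single wall of $Z$.

Given $R\ge1$, divide the walls of $Z$ into \emph{groups} by cutting wherever consecutive walls are more than $2r(R+1)$ apart. A group is called odd or even according to its number of walls.

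\begin{lemma}\label{lem:ball}
If $Z$ has $j$ odd and $b$ even groups, then $e(B(Z,R))\ge j\tau+b\gamma$.
\end{lemma}

\begin{proof}
Let $J_i$ be the closed $rR$-neighborhood of the convex hull of the $i$-th group. These intervals are more than $2r$ apart. Every $X\in B(Z,R)$ agrees with $Z$ outside of them, and $|X\cap J_i|=|Z\cap J_i|$. Let $X_i$ be the configuration which agrees with $X$ in $J_i$ and is continued on each side by the constant value that $Z$ takes in the adjacent gap.

The map $X\mapsto(X_i)_i$ is injective, and $\partial X$ is the disjoint union of the $\partial X_i$. Two elements of the ball are adjacent exactly if their images are adjacent in one component and equal in the others. Hence the compression of $H$ to $B(Z,R)$ is a compression of $\sum_iH^{(i)}$, where $H^{(i)}$ acts as $H$ on the $i$-th component.

For an odd group, $X_i$ or its complement ranges over a subset of $\cK$. For an even group, $X_i$ or its complement ranges over a subset of some $\cV_n$ with $n\ge1$. The corresponding terms are bounded below by $\tau$ and $\gamma$, respectively.
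\end{proof}

\begin{lemma}\label{lem:local}
For $0<\varepsilon<\Theta$ there are integers $K$ and $R$ such that the following holds for all $\cF\subset\Omega$. If $e(B(Z,R))\ge\Theta$ for every $Z\in\cF$ with $D(Z)\le K$, then $e(\cF)\ge\Theta-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\cF_K=\cF\cap\{D\le K\}$. Let $J$ be the function of $D$ which is $0$ for $D\le K/2$, is $\pi/2$ for $D\ge K$, and is linear in between. As $D$ changes by at most $2d_{\max}$ between neighbors, $J$ changes by at most $2\pi d_{\max}/K$. Add the IMS formulas for $\cos J$ and $\sin J$ and use \eqref{eq:form}. This gives
\[
\Big(1+\frac{2\pi^2d_{\max}^2}{(\Delta-1)K^2}\Big)e(\cF)\ge\min\Big\{e(\cF_K),\ \frac K4\Big(1-\frac1\Delta\Big)\Big\}.
\]
We can therefore fix $K>\Theta$, independently of $\cF$, such that it suffices to prove $e(\cF_K)\ge\Theta-\varepsilon/2$.

Let $P$ be the compression of $1-H/K$ to $\cF_K$. It is a non-negative operator with non-negative entries, and $\|P\|=1-e(\cF_K)/K$. For $Z\in\cF_K$, the vector $P^R\delta_Z$ only depends on the compression of $P$ to $B(Z,R)\cap\cF_K$. By assumption, it thus has norm at most $(1-\Theta/K)^R$.

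Let $K'=3r^2K$. An element of $B(Z,R)\cap\cF_K$ is determined by its at most $K'$ walls, which lie in a fixed set of at most $K'(2rR+1)$ points. So there are at most $\nu=(1+K'(2rR+1))^{K'}$ such elements, and $\|P^R\delta_Z\|_{\ell^1}\le\nu^{1/2}(1-\Theta/K)^R$. The Schur test yields
\[
\|P\|=\|P^R\|^{1/R}\le\nu^{1/(2R)}(1-\Theta/K).
\]
Since $\nu^{1/(2R)}\to1$, a sufficiently large $R$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drop}}

Given $K$ and $R$, set $\ell_0=6r^3K(R+1)$. By \eqref{eq:walls}, if $D(Z)\le K$, then the convex hulls of the groups of $Z$ contain at most $\ell_0$ sites in total. If also $Z\in\cV_N$ with $N>\ell_0$, then $Z$ has a site outside of these hulls, and there is an odd group on each side of this site. In this case the number $j$ of odd groups is even and at least $2$.

(a) By this observation, Lemmas~\ref{lem:ball} and \ref{lem:local} give $\liminf_Ne(\cV_N)\ge2\tau$. Conversely, choose a unit vector $f$, finitely supported in some $\cK_a$, with $\langle f,Hf\rangle\le\tau+\varepsilon$. For large $\ell$, assign the value $f(X)f(Y)$ to the configuration $(Y+\ell M)\setminus X$, which has $\ell M$ elements. The two interfaces are far apart, so this defines a unit vector of energy $2\langle f,Hf\rangle\le2\tau+2\varepsilon$.

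(b) Take $K$ and $R$ from Lemma~\ref{lem:local}, applied with $2\tau+m\gamma$ in place of $\Theta$ and with $\varepsilon=2\tau+m\gamma-\Theta$. Let $N_0=\ell_0+1$ and $L=r\ell_0^2$. Consider $Z\in\cV_N$ with $N\ge N_0$ and $D(Z)\le K$, having $j$ odd and $b$ even groups.

Rearrange the particles within the hull of each group. In an odd group, push them to the occupied side, which leaves one wall. In an even group, collect the particles into one interval if the surroundings are empty, and do the same with the holes if the surroundings are occupied. This leaves at most two walls. The result is a union of at most $j/2+b$ intervals. By \eqref{eq:dist}, its distance from $Z$ is at most $L$.

Therefore $d_N(Z,\cC_{N,m})>L$ implies $j/2+b\ge m+1$. Using Lemma~\ref{lem:ball}, $j\ge2$ and $2\tau\ge\gamma$, we then get
\[
e(B(Z,R))\ge j\tau+b\gamma\ge2\tau+(j/2-1+b)\gamma\ge2\tau+m\gamma .
\]
Lemma~\ref{lem:local} gives the lower bound on the compression. It persists when $V$ is added, so \eqref{eq:drop} follows from Theorem~\ref{thm:proj}.

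(c) Choose $n\ge1$ and a finitely supported unit vector on $\cV_n$ of energy at most $\gamma+\varepsilon$. Take the product of $m$ translates of it with the trial vector from (a), with all $m+1$ factors far apart. For small $\varepsilon$ and every large $\ell$, this is a unit vector $\psi$ with $N=\ell M+mn$ particles and energy at most $E':=2\tau+m\gamma+(m+2)\varepsilon<E$. Let $\cA$ be its support and $Q=\chi_{(-\infty,E]}(H_N)$. Then $\|\chi_\cA Q\|^2\ge\|Q\psi\|^2\ge1-E'/E$. On the other hand, $m$ intervals of length at most $N$ cannot stay close to all $m+1$ factors. Hence $d_N(\cA,\cC_{N,m})\to\infty$ as the factors are separated at fixed $N$.\qed

\subsection{The gap above the droplet band}

Let $H_\cK$ be the Friedrichs extension of $H$ on $\ell^2(\cK)$, and let $\Sigma=\sigma(H_\cK)+\sigma(H_\cK)$. The smallest element of $\Sigma$ is $2\tau$.

\begin{theorem}\label{thm:gap}
Let $\Delta>1$ and $0<E<2\tau+\gamma$. Then $\Sigma\cap[0,E]$ is finite. There is $\alpha>0$ such that, for all large $N$, every point of $\sigma(H_N)\cap[0,E]$ lies within $e^{-\alpha N}$ of $\Sigma$.

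In particular, there are $g,\alpha>0$ such that, for all large $N$, the spectrum of $H_N$ below $2\tau+g$ lies within $e^{-\alpha N}$ of $2\tau$. This part of the spectrum is non-empty if $M$ divides $N$.
\end{theorem}

\begin{proof}
Given $\varepsilon>0$, take $K$ and $R$ from Lemma~\ref{lem:local} for $\Theta=\tau+\gamma$. Consider $Z\in\cK_a$ with $D(Z)\le K$. Only finitely many such $Z$ have a single group, since this group has length at most $\ell_0$ and the charge fixes its position up to $\ell_0$. For all other such $Z$, Lemma~\ref{lem:ball} gives $e(B(Z,R))\ge\min\{3\tau,\tau+\gamma\}=\tau+\gamma$. By Lemma~\ref{lem:local} and the min-max principle, the spectrum of $H_\cK$ on $\ell^2(\cK_a)$ below $\tau+\gamma-\varepsilon$ is finite. Up to translation there are only $M$ values of $a$, so $\Sigma\cap[0,E]$ is finite.

Now let $E'\in\sigma(H_N)\cap[0,E]$, and set $R=\lfloor N/(4r)\rfloor$ with $N$ large. Take a unit vector $\psi$ in the spectral subspace of $H_N$ for an arbitrarily small interval around $E'$. Let $\phi$ be its restriction to $\{d_N(\cdot,\cC_{N,1})\le R\}$. By \eqref{eq:drop}, applied at an energy slightly above $E$, the norm $\|\psi-\phi\|$ is exponentially small in $N$. As $\|H_N\|\le Nd_{\max}$, we can arrange that
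\[
\|(H_N-E')\phi\|\le e^{-\alpha N}\|\phi\| ,
\]
with $\alpha>0$ independent of $N$ and $E'$.

A hop changes the sum of the particle positions by at most $r$, so distinct intervals $I\in\cC_{N,1}$ have distance at least $N/r$. Thus the balls $B(I,R+1)$ are disjoint. Write $\phi=\sum_I\phi_I$ with $\phi_I$ supported in $B(I,R)$. For the radius $R+1$, the two walls of $I$ form separate groups. The map in the proof of Lemma~\ref{lem:ball}, followed by a spin flip in the first component, then turns $H_N\phi_I$ into $(H_\cK\otimes1+1\otimes H_\cK)\phi_I$. Hence $\|(H_N-E')\phi_I\|\ge\dist(E',\Sigma)\|\phi_I\|$. Summing the squares gives $\dist(E',\Sigma)\le e^{-\alpha N}$.

The remaining claims follow because $2\tau$ is isolated in $\Sigma$, together with Theorem~\ref{thm:drop}(a).
\end{proof}

\begin{remark}
For the chain, $\gamma=1-\frac1\Delta$, and $\inf\sigma(H_N)\to\sqrt{1-\Delta^{-2}}$ by \cite{NS,NSS}. For large $N$, the $m$-cluster regime thus extends up to $\sqrt{1-\Delta^{-2}}+m(1-\frac1\Delta)$. The corresponding threshold in \cite{FS,AFS} is the smaller number $(m+1)(1-\frac1\Delta)$.

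On the strip of width $M$, dropping the non-negative terms of the vertical edges leaves $M$ chains, so $2\tau\ge M\sqrt{1-\Delta^{-2}}$. For $1<\Delta\le M+\frac12$ this exceeds $(M+1)(1-\frac1\Delta)$, the upper end of the droplet interval used in \cite{FS,FF}. That interval then contains no spectrum for large $N$, whereas Theorems~\ref{thm:drop} and \ref{thm:gap} still apply.
\end{remark}

\appendix
\section{The best constant}\label{app}

Here we determine the best constant in Corollary~\ref{cor:FS}. At distance $n=1$ it is given by \eqref{eq:CT}, which is an equality if $\cG$ is a single edge, $N=1$, $k=0$ and $z=E$. For larger distances we use weights in the manner of Agmon \cite{Agmon} (see \cite{KP} for graphs), optimized at both ends. Let
\[
C(c)=\begin{cases}\frac12\big(\sqrt c+\sqrt{c-1}\big)^{-2},&c(c-1)\le1,\\[3pt] \frac12\big(c(c+1)\big)^{-1},&c(c-1)\ge1.\end{cases}
\]

\begin{theorem}\label{thm:best}
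Let $H=H_N+V+\lambda P_{N,k}$ with $\lambda$ as in \eqref{eq:reg}, and let $\Theta=E_{N,k}$, $0\le E<\Theta$ and $\re z\le E$. If $d_N(\cA,\cB)\ge n\ge2$, then
\[
\|\chi_\cA(H-z)^{-1}\chi_\cB\|\le\frac{C(c)}{\Theta-E}\,e^{-(n-2)\eta}.
\]
For no choice of $\Delta>1$, $E/\Theta\in[0,1)$ and $n\ge2$ does this hold on all graphs with a constant smaller than $C(c)$.
\end{theorem}

\begin{proof}
We may take $z=E$. In the two cases of the definition of $C(c)$, set
\[
(\beta,t)=\Big(c-1,\ \big(\sqrt c+\sqrt{c-1}\big)^2\Big)\quad\text{and}\quad(\beta,t)=\Big(\frac{c(c^2-1)}{2c^2-1},\ 2c^2-1\Big),
\]
respectively. In both cases $0<\beta\le c-1$, $(1+t)^2=4c(c-\beta)t$ and $C(c)=(c-1)/(2\beta t)$. Let $\xi=(1+t)/(2c)$.

Divide $\cV_N$ into layers according to the value of $\min\{d_N(\cdot,\cB),n\}$. Let $y$ be the function which equals $y_j$ on layer $j$, where
\[
y_0=1,\qquad y_j=te^{2(j-1)\eta}\quad(1\le j\le n-1),\qquad y_n=ty_{n-1}.
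\]
Put $\omega=\Theta/(\Delta-1)=(\Theta-E)/(c-1)$ and $\mu=\max\{\omega,D/(2\Delta)\}$. By \eqref{eq:reg}, the function $U=h-D/(2\Delta)$ satisfies $U\ge\Theta$, and also $U\ge(\Delta-1)D/(2\Delta)$. Hence $U-E\ge(1-E/\Theta)U\ge(c-1)\mu$. For real $\phi$ it follows that
\begin{equation}\label{eq:weighted}
\langle y\phi,(H-E)\phi\rangle\ge\frac1{2\Delta}\sum_{\{X,Y\}}b_{XY}+(c-1)\sum_X\Big(\mu-\frac D{2\Delta}\Big)y\phi^2 .
\end{equation}
The first sum runs over edges, and $b_{XY}=cy_X\phi_X^2+cy_Y\phi_Y^2-(y_X+y_Y)\phi_X\phi_Y$. For an edge within layer $j$ we have $b_{XY}\ge(c-1)y_j(\phi_X^2+\phi_Y^2)$. If $X$ lies in layer $j$ and $Y$ in layer $j+1$, then
\begin{equation}\label{eq:squares}
b_{XY}=\begin{cases}\beta\phi_X^2+ct(\phi_Y-\xi\phi_X/t)^2,&j=0,\\ cy_j(\phi_X-e^\eta\phi_Y)^2,&1\le j\le n-2,\\ \beta y_n\phi_Y^2+cy_{n-1}(\phi_X-\xi\phi_Y)^2,&j=n-1.\end{cases}
\end{equation}
Thus \eqref{eq:weighted} is at least $\beta\omega\,(\|\chi_\cB\phi\|^2+y_n\|\chi_\cA\phi\|^2)$. Take $\phi=(H-E)^{-1}g$, with $g$ a real unit vector supported in $\cB$. The left side of \eqref{eq:weighted} is then at most $\|\chi_\cB\phi\|$. Since $s-\beta\omega s^2\le1/(4\beta\omega)$ for all $s$, we obtain
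\[
\|\chi_\cA\phi\|\le\frac1{2\beta\omega\sqrt{y_n}}=\frac{C(c)}{\Theta-E}\,e^{-(n-2)\eta}.
\]

To prove optimality, define $\phi$ on $\{0,\dots,n\}$ so that the squares in \eqref{eq:squares} vanish:
\[
\phi_0=1,\qquad\phi_1=\xi/t,\qquad\phi_{j+1}=e^{-\eta}\phi_j\quad(1\le j\le n-2),\qquad\phi_n=\phi_{n-1}/\xi .
\]
Let $p=\min\{1,\sqrt{c(c-1)}\}$. In the first case $\xi=1+p/c$ and $t/\xi=c+p$. In the second case $\xi=c$ and $t/\xi=2c-1/c$. In particular, $\phi_{j-1}/\phi_j>c>\phi_{j+1}/\phi_j$ for $0<j<n$. So there are positive probabilities $\Pi(j,j\pm1)$ with sum $1$ such that $(\Pi\phi)_j=c\phi_j$ for these $j$. Complete $\Pi$ to a Markov chain by
\[
\Pi(0,1)=\Pi(n,n-1)=p,\qquad\Pi(0,0)=\Pi(n,n)=1-p .
\]
Inserting the values of $\xi$ and $t/\xi$ shows that $(c-\Pi)\phi=2\beta\delta_0$.

Let $\pi$ be the reversible measure of $\Pi$, and evaluate $\langle y\phi,(c-\Pi)\phi\rangle_\pi$ by means of \eqref{eq:squares}. Since $\beta=c-1$ or $p=1$, the result is $2\beta\pi_0=\beta(\pi_0+y_n\pi_n\phi_n^2)$. Thus $y_n\pi_n\phi_n^2=\pi_0$, and in $\ell^2(\pi)$ we have
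\[
\|\chi_{\{n\}}(c-\Pi)^{-1}\chi_{\{0\}}\|=\frac1{2\beta\sqrt{y_n}} .
\]

It remains to realize $\Pi$ on a graph. At the cost of an arbitrarily small change in this norm, we may assume that its entries are rational, with common denominator $K$. Take layers whose sizes are large even integers proportional to $\pi_j$. Connect them by regular and biregular graphs so that each vertex of layer $i$ has $K\Pi(i,j)$ neighbors in layer $j$. This is possible by reversibility. Let $\cG$ be a connected component of the result. It is $K$-regular, and its end layers have distance at least $n$. For $N=1$, $k=0$ and $V=0$ we have $H-E=\omega(c-A/K)$. On functions which are constant on layers, $A/K$ acts as $\Pi$ on $\ell^2(\pi)$. So the upper bound is approached arbitrarily closely.
\end{proof}

\end{document}
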